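\documentclass[12pt]{article}
\usepackage{amssymb, amsthm}
\usepackage{amsmath}

\newtheorem{sats}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{kor}{Corollary}

\begin{document}

\title{A short proof of weighted coercive estimates\\
for non-divergence parabolic equations\\ in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozlov and Nazarov on the Dirichlet problem in a wedge for parabolic equations with coefficients measurable in $t$. The solution and its gradient are majorized pointwise by a time-independent integral operator applied to the maximal function in $t$ of the right-hand side. Schur's test for this operator gives the full interval of weights. A finite partition of unity in the angular variables then reduces the bound for second derivatives to the unweighted estimate in a half-space. One argument covers both scales of anisotropic spaces and all exponents.
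\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
{\cal L}u\equiv\partial_tu-A_{ij}(t)D_iD_ju=f,
\end{equation}
whose coefficients $A_{ij}=A_{ji}$ are real, measurable, and satisfy, for some $\nu>0$,
\begin{equation}\label{ell}
\nu|\xi|^2\le A_{ij}(t)\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad \xi\in\mathbb R^n.
\end{equation}
Coercive estimates in mixed norms under this assumption alone go back to Krylov \cite{Kr}. For the half-space they were extended to a larger range of weights, including the unweighted case, in \cite{KN1}.

Let $2\le m\le n$, let $K\subset\mathbb R^m$ be an open cone whose cross-section $\omega=K\cap\mathbb S^{m-1}$ is of class ${\cal C}^{1,1}$, and put ${\cal K}=K\times\mathbb R^{n-m}$. Points are written as $x=(x',x'')$ with $x'\in\mathbb R^m$, and the set $\{x'=0\}$ is called the edge. Our subject is the problem
\begin{equation}\label{dir}
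{\cal L}u=f\quad\mbox{in}\quad{\cal K}\times\mathbb R;\qquad
u=0\quad\mbox{on}\quad\partial{\cal K}\times\mathbb R.
\end{equation}
For the heat equation, weighted estimates are due to Solonnikov \cite{Sol} ($m=2$) and Nazarov \cite{Na}. Kozlov and Nazarov \cite{KN} treated measurable coefficients, describing the weights by two critical exponents $\lambda_c^\pm$.

To state their theorem, fix $1<p,q<\infty$ and let $X$ be either of the spaces
$$
L_{p,q}=L_q(\mathbb R;L_p({\cal K})),\qquad
\widetilde L_{p,q}=L_p({\cal K};L_q(\mathbb R)).
$$
Let $W_\mu(X)$ consist of the functions for which
$$
\|u\|_{W_\mu(X)}=\||x'|^\mu\partial_tu\|_X+\||x'|^\mu D(Du)\|_X+\||x'|^{\mu-2}u\|_X<\infty.
$$
These are the spaces $W^{2,1}_{p,q,(\mu)}$ and $\widetilde W^{2,1}_{p,q,(\mu)}$ of \cite{KN}. The boundary condition means that the trace vanishes away from the edge.

\begin{sats}[Kozlov--Nazarov]\label{main}
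With $\lambda_c^\pm$ as in {\rm Sect.~\ref{crit}}, let
\begin{equation}\label{mu}
2-\frac mp-\lambda_c^+<\mu<m-\frac mp+\lambda_c^-.
\end{equation}
If $|x'|^\mu f\in X$, then problem {\rm(\ref{dir})} has exactly one solution in $W_\mu(X)$, and
\begin{equation}\label{est}
\|u\|_{W_\mu(X)}\le C\,\||x'|^\mu f\|_X.
\end{equation}
\end{sats}

The proof in \cite{KN} handles the two spaces separately. For $\widetilde L_{p,q}$ it combines a bound for the Green function with interpolation and dyadic localization. For $L_{p,q}$ it needs pointwise bounds for derivatives of the Green function up to second order in each of $x$ and $y$. These are used to verify a H\"ormander condition in time and to apply a theorem on singular integrals. Later, Kim, Lee and Seo \cite{KLS1}, \cite{KLS2} refined the Green function bound and added a weight at the lateral boundary in the case $m=n$, $p=q$. For the Laplacian, a bounded $H^\infty$-calculus on cones and wedges was obtained in \cite{CLW}.

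The present proof rests on two observations. First, the bounds for $u$ and $Du$ reduce to a problem without time, through the inequality
$$
|u(x;t)|+|x'||Du(x;t)|\le C\int_{\cal K}{\cal N}(x,y)\,Mf(y;t)\,dy,
$$
where $M$ is the maximal operator in $t$. Second, since ${\cal K}$ is homogeneous, its boundary can be flattened in \emph{finitely many} conical charts. A finite sum can be estimated in any norm, so the order of integration and the relation between $p$ and $q$ play no role. We need no second derivatives of the Green function, no singular integrals in the wedge and no interpolation.

Several ingredients are borrowed. The kernel bound in Lemma \ref{kernel} is essentially the first Green function bound of \cite[Sect.~3]{KN}; we reprove it by splitting the time interval, as is usual for heat kernels. Estimating $u$ first and then localizing is the scheme used for $\widetilde L_{p,q}$ in \cite{KN}, and also in \cite{KLS2}. Majorization of a convolution by the maximal function is classical \cite[Ch.~III]{St}; for related uses with measurable time dependence see \cite{GLV}. Apart from the classical theory of weak solutions and the maximal theorem, we quote only two results of \cite{KN1}, Propositions \ref{smooth} and \ref{half}. They concern smooth boundaries and contain neither weights nor critical exponents. No result of \cite{KN} is used.

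Section \ref{crit} recalls the critical exponents. Section \ref{green} contains the pointwise estimate, and Section \ref{weighted} the proof of Theorem \ref{main}. Schur's test is carried out in the Appendix.\medskip

We use the cylinders
$$
{\cal Q}_R^K(x_0;t_0)=\{(x;t):\ x\in{\cal K},\ |x'-x_0'|<R,\ |x''-x_0''|<R,\ t_0-R^2<t\le t_0\}.
$$
A weak solution is one of the local energy class for the equation $\partial_tu-D_i(A_{ij}D_ju)=f$, which coincides with (\ref{eq}). Functions on ${\cal K}$ are extended by zero in convolutions, and $p'=p/(p-1)$. Constants $C$ do not depend on the solution, the data, or the points and radii involved. As in \cite{KN}, $K$ may be a plane slit along a ray. The two sides of the slit then count as different parts of the boundary, and each local argument is applied on one side.

\section{Critical exponent}\label{crit}

Call a number $\lambda$ \emph{admissible} for ${\cal L}$ if there are $C$ and $\kappa\in(1/2,1)$ such that
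\begin{equation}\label{adm}
|v(x;t)|\le C\Big(\frac{|x'|}R\Big)^\lambda\sup_{{\cal Q}^K_{\kappa R}(0;t_0)}|v|
\qquad\mbox{in}\quad{\cal Q}^K_{R/2}(0;t_0)
\end{equation}
for all $t_0$, all $R>0$ and all weak solutions of ${\cal L}v=0$ in ${\cal Q}^K_R(0;t_0)$ that vanish on $\partial{\cal K}$. By translation invariance in $x''$, the cylinders may be centered at any point of the edge.

Following \cite{KN}, $\lambda_c^+$ is the supremum of the numbers admissible for ${\cal L}$, and $\lambda_c^-$ is the same supremum for
$$
\widehat{\cal L}=\partial_t-A_{ij}(-t)D_iD_j.
$$
Zero is always admissible. Under assumption (\ref{mu}) we can therefore fix $\lambda^+\ge0$ admissible for ${\cal L}$ and $\lambda^-\ge0$ admissible for $\widehat{\cal L}$ so that
\begin{equation}\label{gamma}
2-\lambda^+<\gamma<m+\lambda^-,\qquad\mbox{where}\quad\gamma=\mu+\frac mp.
\end{equation}
No other property of $\lambda_c^\pm$ will be needed.

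\section{Estimate of the evolution operator}\label{green}

\subsection{Local estimates of solutions}

We begin with the classical gradient estimate.

\begin{prop}\label{grad}
Let $x_0\in{\cal K}$ and $0<r\le|x_0'|/2$. If $v$ is a bounded weak solution of ${\cal L}v=0$ in ${\cal Q}_r^K(x_0;t_0)$ vanishing on $\partial{\cal K}$, then
$$
|Dv(x_0;t_0)|\le Cr^{-1}\sup_{{\cal Q}_r^K(x_0;t_0)}|v|.
$$
\end{prop}

\begin{proof}
Dilations preserve ${\cal K}$ and (\ref{ell}), so let $r=1$ and $|v|\le1$. At its points with $|x'|\ge1$, the boundary has exterior tangent balls of a fixed radius $\delta<1/6$. Put $d={\rm dist}(x_0,\partial{\cal K})$. For $d\ge\delta$ the claim is the interior estimate \cite[Ch.~III, Sect.~11]{LSU}.

For $d<\delta$, let $z$ be the center of the exterior ball at the boundary point nearest to $x_0$. If $a$ and then $C_1$ are large, the function
$$
C_1(\delta^{-a}-|x-z|^{-a})+4(t_0-t)
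$$
is a supersolution in $\{x\in{\cal K}:|x-z|<4\delta\}\times(t_0-\frac14,t_0]$ and majorizes $|v|$ on the parabolic boundary. Hence $|v|\le Cd$ in $\{|x-x_0|<d\}\times(t_0-d^2,t_0]$. It remains to apply the interior estimate in this cylinder.
\end{proof}

The next result is used only qualitatively.

\begin{prop}[{\cite[Sect.~5]{KN1}}]\label{smooth}
Let $\Omega$ be a bounded ${\cal C}^{1,1}$ domain, let $Q=\Omega\times(T_0,T_1)$ be bounded, and let $f\in L_\ell(Q)$, $1<\ell<\infty$. Then ${\cal L}v=f$ has a solution $v\in W^{2,1}_\ell(Q)$ vanishing on the parabolic boundary.
\end{prop}

Let ${\cal D}$ be the class of functions that belong to $W^{2,1}_\ell({\cal K}\times\mathbb R)$ for all $1<\ell<\infty$, vanish on $\partial{\cal K}\times\mathbb R$, and have bounded support separated from the edge.

\begin{kor}\label{reg}
Let $u$ be a weak solution of {\rm(\ref{dir})}, and let $u$, $Du$, $f$ be bounded on bounded sets separated from the edge. Then $\chi u\in{\cal D}$ for every $\chi\in{\cal C}_0^\infty(\{x'\ne0\}\times\mathbb R)$.
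\end{kor}

\begin{proof}
By a partition of unity we may assume that, near the support of $\chi$, the wedge coincides with a bounded ${\cal C}^{1,1}$ domain $\Omega\subset{\cal K}$. Then $\chi u$ is a weak solution in $\Omega$ with zero initial and boundary data and a bounded right-hand side. Weak solutions are unique, so $\chi u$ is the solution given by Proposition \ref{smooth}, for each $\ell\ge2$.
\end{proof}

\subsection{The evolution operator in ${\cal K}\times\mathbb R$}

For $\varphi\in L_2({\cal K})$, let $U(t,s)\varphi$, $t\ge s$, be the energy solution of ${\cal L}v=0$ with zero boundary values and $v(\cdot;s)=\varphi$; see \cite[Ch.~III]{LSU}. Let $\widehat U$ be the same operator for $\widehat{\cal L}$. Then
\begin{equation}\label{evol}
U(t,s)=U(t,s_1)U(s_1,s)\quad(s\le s_1\le t),\qquad U(t,s)^*=\widehat U(-s,-t).
\end{equation}
The first identity follows from uniqueness. The second holds because the scalar product of solutions of ${\cal L}v=0$ and of ${\cal L}^*w\equiv-\partial_tw-A_{ij}D_iD_jw=0$ is constant in time.

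The fundamental solution of ${\cal L}$ in $\mathbb R^n$ is $\det(4\pi B)^{-1/2}\exp(-\frac14B^{-1}x\cdot x)$, where $B=\int_s^tA(\sigma)\,d\sigma$. Comparison with the solution in $\mathbb R^n$ having initial value $|\varphi|$ gives
\begin{equation}\label{gauss}
|U(t,s)\varphi(x)|\le\frac C{(t-s)^{n/2}}\int_{\cal K}\exp\Big(-\frac{\nu|x-y|^2}{4(t-s)}\Big)|\varphi(y)|\,dy.
\end{equation}

For $\tau>0$ put
$$
h_\tau(x)=\Big(\frac\nu{8\pi\tau}\Big)^{n/2}\exp\Big(-\frac{\nu|x|^2}{8\tau}\Big),\qquad
{\cal R}_\tau(x)=\frac{|x'|}{|x'|+\sqrt\tau},
$$
$$
{\cal G}(x,y;\tau)=\Big(1+\frac{|x'|}{\sqrt\tau}\Big)\,{\cal R}_\tau^{\lambda^+}(x)\,h_\tau(x-y)\,{\cal R}_\tau^{\lambda^-}(y).
$$

\begin{lem}\label{kernel}
For $\tau=t-s>0$ and $x\in{\cal K}$,
\begin{equation}\label{point}
|U(t,s)\varphi(x)|+|x'||DU(t,s)\varphi(x)|\le C\int_{\cal K}{\cal G}(x,y;\tau)|\varphi(y)|\,dy.
\end{equation}
\end{lem}

\begin{proof}
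Fix $x,t,s$. Put $v(\cdot;\sigma)=U(\sigma,s)\varphi$ and $H=(h_\tau*|\varphi|)(x)$. Since $|z-y|^2\ge\frac12|x-y|^2-|x-z|^2$, estimate (\ref{gauss}) yields
\begin{equation}\label{near}
|v(z;\sigma)|\le CH\qquad\mbox{for}\quad|z-x|\le2\sqrt\tau,\quad t-\tau/2\le\sigma\le t.
\end{equation}
Let $R=\sqrt\tau/2$ and $r=\frac12\min\{|x'|,R\}$. We claim that
\begin{equation}\label{one}
|v|\le C\,{\cal R}_\tau^{\lambda^+}(x)\,H\qquad\mbox{in}\quad{\cal Q}_r^K(x;t).
\end{equation}
If $|x'|\ge R/4$, then ${\cal R}_\tau(x)\ge1/9$ and (\ref{near}) suffices. Otherwise ${\cal Q}_r^K(x;t)\subset{\cal Q}^K_{R/2}((0,x'');t)$, while (\ref{near}) holds throughout ${\cal Q}^K_R((0,x'');t)$. The claim then follows from (\ref{adm}). Combining it with Proposition \ref{grad}, we get
\begin{equation}\label{left}
|v(x;t)|+|x'||Dv(x;t)|\le C\Big(1+\frac{|x'|}{\sqrt\tau}\Big){\cal R}_\tau^{\lambda^+}(x)\,(h_\tau*|\varphi|)(x).
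\end{equation}

For the operator $\widehat{\cal L}$, estimate (\ref{one}) gives $|\widehat U(-s,-t)g|\le C{\cal R}_\tau^{\lambda^-}\cdot(h_\tau*|g|)$ for all $g\in L_2({\cal K})$. By (\ref{evol}) and duality,
\begin{equation}\label{right}
|U(t,s)\varphi|\le C\,h_\tau*({\cal R}_\tau^{\lambda^-}|\varphi|).
\end{equation}
Now factor $U(t,s)$ as in (\ref{evol}) with $s_1=(t+s)/2$. Apply (\ref{left}) to $U(t,s_1)$ and (\ref{right}) to $U(s_1,s)$. As $h_{\tau/2}*h_{\tau/2}=h_\tau$ and ${\cal R}_{\tau/2}\le\sqrt2\,{\cal R}_\tau$, this gives (\ref{point}).
\end{proof}

\section{The weighted estimates in a wedge}\label{weighted}

Assumption (\ref{mu}) is in force throughout this section. For $f\in{\cal C}_0^\infty({\cal K}\times\mathbb R)$, Duhamel's formula
\begin{equation}\label{duh}
u(\cdot;t)=\int_{-\infty}^tU(t,s)f(\cdot;s)\,ds
\end{equation}
defines a weak solution of (\ref{dir}). For $\varphi=f(\cdot;s)$ the right-hand side of (\ref{point}) is at most $C(1+|x'|/\sqrt\tau)\sup|f|$, which is integrable at $\tau=0$. So (\ref{duh}) may be differentiated in $x$ under the integral sign, and $u$ satisfies the hypotheses of Corollary \ref{reg}.

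We use the maximal operator
$$
Mf(x;t)=\sup_{\sigma>0}\frac1\sigma\int_0^\sigma|f(x;t-\tau)|\,d\tau.
$$
It is bounded in $\widetilde L_{p,q}$ by the Hardy--Littlewood theorem. It is bounded in $L_{p,q}$ by the Fefferman--Stein inequality \cite{FS}, that is, the maximal theorem in $L_q(\mathbb R;\ell_p)$. One passes from $\ell_p$ to $L_p({\cal K})$ by approximation with step functions in $x$.

\begin{sats}\label{lower}
For $f\in{\cal C}_0^\infty({\cal K}\times\mathbb R)$ the function {\rm(\ref{duh})} satisfies
$$
\||x'|^{\mu-2}u\|_X+\||x'|^{\mu-1}Du\|_X\le C\,\||x'|^\mu f\|_X.
$$
\end{sats}

\begin{proof}
Put ${\cal N}(x,y)=\int_0^\infty{\cal G}(x,y;\tau)\,d\tau$ and $b=(n+1+\lambda^++\lambda^-)/2$. Each of $\tau^{n/2}h_\tau$, $\sqrt\tau\,{\cal R}_\tau$ and $\sqrt\tau+|x'|$ is nondecreasing in $\tau$, hence so is $\tau^b{\cal G}$. Therefore
$$
{\cal G}(x,y;\tau)\le b\int_\tau^\infty{\cal G}(x,y;\sigma)\,\frac{d\sigma}\sigma,
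$$
and a change in the order of integration gives
$$
\int_0^\infty{\cal G}(x,y;\tau)|f(y;t-\tau)|\,d\tau\le b\,{\cal N}(x,y)\,Mf(y;t).
$$
Together with (\ref{duh}) and Lemma \ref{kernel}, this shows that
$$
|x'|^{\mu-2}|u|+|x'|^{\mu-1}|Du|\le C\,{\cal T}M(|x'|^\mu f),
$$
where
\begin{equation}\label{T}
{\cal T}g(x)=|x'|^{\mu-2}\int_{\cal K}{\cal N}(x,y)\,|y'|^{-\mu}g(y)\,dy.
\end{equation}
By Lemma \ref{schur} in the Appendix, ${\cal T}$ is bounded in $L_p({\cal K})$. It acts only in $x$, so it is bounded in $L_{p,q}$. Its kernel is nonnegative, so by Minkowski's inequality it is also bounded in $\widetilde L_{p,q}$. Since $M$ is bounded in $X$, the theorem follows.
\end{proof}

For second derivatives we use the unweighted estimate in the half-space $\mathbb R^n_+=\{x_1>0\}$.

\begin{prop}[{\cite[Theorem 4]{KN1}} with $\mu=0$]\label{half}
Let $w$ belong to $W^{2,1}_\ell(\mathbb R^n_+\times\mathbb R)$ for all $1<\ell<\infty$, have bounded support and vanish for $x_1=0$. Then $\|D(Dw)\|\le C\|{\cal L}w\|$ in the norms of both $L_{p,q}$ and $\widetilde L_{p,q}$ over $\mathbb R^n_+\times\mathbb R$.
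\end{prop}

\begin{lem}\label{second}
Every $v\in{\cal D}$ satisfies
\begin{equation}\label{coer}
\|D(Dv)\|_X\le C\,\big\||{\cal L}v|+|x'|^{-1}|Dv|+|x'|^{-2}|v|\big\|_X.
\end{equation}
\end{lem}

\begin{proof}
We first show that each $\Theta\in\overline\omega$ has a conical neighborhood $V\subset\mathbb R^m$ such that (\ref{coer}) holds for $v$ supported in $\{x'\in V\}$. Rotations of $x'$ preserve (\ref{ell}) and the norms. For $\Theta\in\omega$, take $V$ inside both $K$ and a half-space, and apply Proposition \ref{half} directly.

For $\Theta\in\partial\omega$, rotate so that $\Theta=e_m$ and the inner normal to $\partial K$ at $\Theta$ is $e_1$. In a narrow cone $V$ about $e_m$, the set $K$ is given by $x_1>\psi(x_2,\dots,x_m)$. Here $\psi$ is homogeneous of degree one, $|D(D\psi)|\le C|x'|^{-1}$, and $D\psi=0$ on the axis. Given $\varepsilon\in(0,1)$, shrink $V$ so that $|D\psi|\le\varepsilon$ in $V$.

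Put $y=x-\psi e_1$ and $w(y;t)=v(x;t)$, and extend $w$ by zero to $\mathbb R^n_+\times\mathbb R$. This substitution has Jacobian $1$ and does not involve $t$, so it preserves both mixed norms. Since $D_{y_i}=D_{x_i}+(D_i\psi)D_{x_1}$, at corresponding points we have
$$
|D(Dw)-D(Dv)|+|{\cal L}w-{\cal L}v|\le C\varepsilon|D(Dv)|+C|x'|^{-1}|Dv|.
$$
Proposition \ref{half} now gives
$$
\|D(Dv)\|_X\le C\big(\|{\cal L}v\|_X+\varepsilon\|D(Dv)\|_X+\||x'|^{-1}Dv\|_X\big),
$$
with $C$ independent of $\varepsilon$. The left-hand side is finite, so for small $\varepsilon$ the middle term can be absorbed.

Cover $\overline\omega$ by finitely many such cones, and let $\eta_j(x'/|x'|)$ be a subordinate smooth partition of unity. Then $|x'||D\eta_j|+|x'|^2|D(D\eta_j)|\le C$. Hence the right-hand side of (\ref{coer}) for $\eta_jv$ is at most a constant times that for $v$. Summing over $j$ completes the proof.
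\end{proof}

Take a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$, and set
$$
\chi_R(x;t)=\zeta(|x|/R)\,\zeta(|t|/R^2)\,\big(1-\zeta(R|x'|)\big).
$$
Near any point off the edge, $\chi_R=1$ for all large $R$. Since $|x'|\le R$ on the support of $\chi_R$, we have, uniformly in $R$,
\begin{equation}\label{cut}
|x'||D\chi_R|+|x'|^2\big(|D(D\chi_R)|+|\partial_t\chi_R|\big)\le C.
\end{equation}

\begin{sats}\label{exist}
If $|x'|^\mu f\in X$, then {\rm(\ref{dir})} has a solution satisfying {\rm(\ref{est})}.
\end{sats}

\begin{proof}
First let $f\in{\cal C}_0^\infty({\cal K}\times\mathbb R)$, and let $u$ be given by (\ref{duh}). By Theorem \ref{lower}, the function
$$
E=|x'|^\mu|f|+|x'|^{\mu-1}|Du|+|x'|^{\mu-2}|u|
$$
satisfies $\|E\|_X\le C\||x'|^\mu f\|_X$. By Corollary \ref{reg}, $v=|x'|^\mu\chi_Ru$ belongs to ${\cal D}$. The product rule and (\ref{cut}) give
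$$
|{\cal L}v|+|x'|^{-1}|Dv|+|x'|^{-2}|v|\le CE,\qquad
\chi_R|x'|^\mu|D(Du)|\le|D(Dv)|+CE.
$$
So Lemma \ref{second} implies $\|\chi_R|x'|^\mu D(Du)\|_X\le C\|E\|_X$. Let $R\to\infty$, use Fatou's lemma, and express $\partial_tu$ from the equation. This proves (\ref{est}).

A general $f$ is a limit of functions from ${\cal C}_0^\infty({\cal K}\times\mathbb R)$ in the norm $\||x'|^\mu\cdot\|_X$. By (\ref{est}) the corresponding solutions converge in $W_\mu(X)$. Both the equation and the zero trace pass to the limit.
\end{proof}

\begin{sats}\label{unique}
If $u\in W_\mu(X)$ solves {\rm(\ref{dir})} with $f=0$, then $u=0$.
\end{sats}

\begin{proof}
Let $X'$ be the space of the same type as $X$ with exponents $p',q'$. Condition (\ref{mu}) is unchanged when ${\cal L},p,\mu$ are replaced by $\widehat{\cal L},p',2-\mu$, since this interchanges $\lambda_c^+$ and $\lambda_c^-$. Take $g\in{\cal C}_0^\infty({\cal K}\times\mathbb R)$. Applying Theorem \ref{lower} and Corollary \ref{reg} to $\widehat{\cal L}$ and reversing time, we find $w$ such that
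$$
{\cal L}^*w=g,\qquad\chi_Rw\in{\cal D},\qquad|x'|^{-\mu}|w|+|x'|^{1-\mu}|Dw|\in X'.
$$
Away from the edge, $u$ is locally in $W^{2,1}_{\min\{p,q\}}$ up to the boundary, and it has zero trace. We may therefore integrate by parts:
$$
0=\iint{\cal L}u\cdot\chi_Rw\,dxdt=\iint u\,{\cal L}^*(\chi_Rw)\,dxdt.
$$
As $R\to\infty$, the last integrand tends to $ug$ almost everywhere. By (\ref{cut}) it is majorized by
$$
|ug|+C\,|x'|^{\mu-2}|u|\,\big(|x'|^{-\mu}|w|+|x'|^{1-\mu}|Dw|\big),
$$
which is integrable by H\"older's inequality. Thus $\iint ug\,dxdt=0$ for all $g$, and $u=0$.
\end{proof}

Theorems \ref{exist} and \ref{unique} together give Theorem \ref{main}.

\section{Appendix}

\begin{lem}\label{schur}
Under condition {\rm(\ref{gamma})} the operator {\rm(\ref{T})} is bounded in $L_p({\cal K})$.
\end{lem}

\begin{proof}
For $k\in\{0,1\}$ and $\beta<m+\lambda$ we have
\begin{equation}\label{aux}
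\int_{\mathbb R^n}h_\tau(x-y)\Big(1+\frac{|y'|}{\sqrt\tau}\Big)^k\frac{{\cal R}_\tau^\lambda(y)}{|y'|^\beta}\,dy
\le C\Big(1+\frac{|x'|}{\sqrt\tau}\Big)^k(|x'|+\sqrt\tau)^{-\beta}.
\end{equation}
Indeed, by homogeneity let $\tau=1$, and integrate out $y''$. The function $|y'|^{\lambda-\beta}$ is integrable over $\{|y'|<1\}$, so this region contributes at most $Ce^{-c|x'|^2}$ with $c>0$. For $|y'|\ge1$ the factor multiplying $h_1$ is at most
$$
C(1+|y'|)^{k-\beta}\le C(1+|x'|)^{k-\beta}(1+|x'-y'|)^{|k-\beta|},
$$
and (\ref{aux}) follows.

Next, for $\beta>2-\lambda$ the substitution $\sigma=\sqrt\tau$ gives
\begin{equation}\label{time}
\int_0^\infty\Big(1+\frac{|x'|}{\sqrt\tau}\Big)\frac{{\cal R}_\tau^\lambda(x)\,d\tau}{(|x'|+\sqrt\tau)^\beta}
=\int_0^\infty\frac{2|x'|^\lambda\,d\sigma}{(|x'|+\sigma)^{\beta+\lambda-1}}
=\frac{2|x'|^{2-\beta}}{\beta+\lambda-2}.
\end{equation}

Put $\gamma^*=m+2-\gamma$. By (\ref{gamma}), $2-\lambda^-<\gamma^*<m+\lambda^+$. With $\beta=\gamma$, apply (\ref{aux}) for $k=0$, $\lambda=\lambda^-$, and then (\ref{time}) for $\lambda=\lambda^+$. With $\beta=\gamma^*$ and the roles of $x$ and $y$ exchanged, apply (\ref{aux}) for $k=1$, $\lambda=\lambda^+$, and then (\ref{time}) for $\lambda=\lambda^-$. We obtain
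\begin{equation}\label{test}
\int_{\cal K}\frac{{\cal N}(x,y)}{|y'|^\gamma}\,dy\le C|x'|^{2-\gamma},\qquad
\int_{\cal K}\frac{{\cal N}(x,y)}{|x'|^{\gamma^*}}\,dx\le C|y'|^{2-\gamma^*}.
\end{equation}

Since $\gamma-\mu=m/p$, we have $|y'|^{-\mu}g=|y'|^{-\gamma}\cdot|y'|^{m/p}g$. H\"older's inequality for the measure ${\cal N}(x,y)|y'|^{-\gamma}dy$ and the first bound in (\ref{test}) give
$$
|{\cal T}g(x)|^p\le C\,|x'|^{(\mu-2)p+(2-\gamma)(p-1)}\int_{\cal K}{\cal N}(x,y)\,|y'|^{m-\gamma}|g(y)|^p\,dy.
$$
The exponent of $|x'|$ equals $-\gamma^*$. Integrate in $x$ and use the second bound in (\ref{test}). Because $2-\gamma^*+m-\gamma=0$, the result is $\|{\cal T}g\|_p^p\le C\|g\|_p^p$.
\end{proof}

\end{document}
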